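\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\Sh}{\mathsf H}
\newcommand{\ff}{\mathbf f}
\newcommand{\Pp}{\mathcal P_2}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Dom}{\mathrm D(\Ent)}
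\newcommand{\Var}{\operatorname{Var}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{spt}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\dist}{\mathsf d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\D}{\mathrm D}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\BCD}{\mathrm{BCD}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\CD}{\mathrm{CD}}

\title{{\bfseries Wasserstein Barycenters without a Dimension Bound:}\\[0.35em]
{\Large Riemannian Rigidity, Non-Branching for Every Error,
and Optimal Finsler Constants}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han and Liu showed that the barycenter curvature-dimension condition
$\BCD(K,N)$ coincides with $\RCD(K,N)$ when $N$ is finite. We prove the
dimension-free equivalence of $\BCD(K,\infty)$ and $\RCD(K,\infty)$, with no
assumption of local compactness, doubling, or a Poincar\'e inequality.

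We then allow an additive error $\delta$ in the entropy inequality.
Essential non-branching was known for $\delta<\frac12\log2$; we prove it for
every finite $\delta$. We also show that cotangent norms inherit the
inequality with the same error. Finally, we compute the optimal error of
every smooth strongly convex Minkowski space, and show that every compact
reversible Finsler manifold has finite error. Each such manifold therefore
lies in a class of essentially non-branching spaces that is closed under
measured Gromov--Hausdorff limits.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Background and motivation.}
In the theory of Lott, Sturm, and Villani \cite{LV,Sturm}, a lower Ricci
bound is a convexity property of the entropy along Wasserstein geodesics.
Finsler spaces can have this property. The RCD condition of Ambrosio, Gigli,
and Savar\'e \cite{AGSRCD,AGMR} excludes them through a second axiom, namely
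that the Cheeger energy is quadratic.

Convexity can also be tested at barycenters of more than two measures.
Jensen inequalities of this kind were obtained in smooth settings by
Agueh--Carlier \cite{AC} and Kim--Pass \cite{KP}. Han, Liu, and Zhu
\cite{HLZ} established them on RCD spaces and made them the definition of
the barycenter curvature-dimension condition (BCD). Han and Liu found that
no second axiom is then needed, first for normed spaces \cite{HLnorm} and
then for all $\BCD(K,N)$ spaces with $1<N<\infty$ \cite[Theorem~1]{HL}.
Their proof uses the differentiability theory of Cheeger \cite{Cheeger} and
Cheeger--Kleiner--Schioppa \cite{CKS}. It needs a doubling measure, and so
does not reach $N=\infty$.

The paper \cite{HL} also relaxes the Jensen inequality by an additive
constant $\delta$. The motivation is Ambrosio's question on stable classes
of essentially non-branching spaces beyond RCD \cite[Section~9]{Ambrosio}.
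By adapting the argument of Rajala and Sturm \cite{RS}, Han and Liu obtain
essential non-branching for $\delta<\frac12\log2$, and they leave the optimal
range open. In this paper we remove both the dimension bound and the
restriction on $\delta$.

\subsection*{Setting and conventions}

We follow the conventions of \cite{HL}. The space $(X,\dist)$ is complete,
separable, and geodesic, and $\mm$ is a locally finite Radon measure with
full support. We write $\Ent(\rho\mm)=\int\rho\log\rho\d\mm$, and
$\Ent=+\infty$ on other measures. The set $\Dom$ of measures in $\Pp(X)$ with
finite entropy is $W_2$-dense. Put
\[
 c(x,y)=\tfrac12\dist^2(x,y),\qquad \cC(\mu,\nu)=\tfrac12W_2^2(\mu,\nu),
 \qquad \mm_E=\mm|_E/\mm(E).
\]
A barycenter of $\mu_1,\dots,\mu_l$ with weights $\lambda_i>0$,
$\sum_i\lambda_i=1$, is a minimizer of $\sum_i\lambda_iW_2^2(\cdot,\mu_i)$.
The minimal value is denoted by $\Var$.

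\begin{definition}[\cite{HLZ,HL}]
Let $K\in\R$ and $0\le\delta<\infty$. The condition $\BCD_\delta(K,\infty)$
holds if each weighted finite family in $\Dom$ has a barycenter $\bar\mu$ with
\begin{equation}\label{eq:bcd}
 \Ent(\bar\mu)\le\sum_i\lambda_i\Ent(\mu_i)-\frac K2\Var+\delta .
\end{equation}
The case $\delta=0$ is called $\BCD(K,\infty)$.
\end{definition}

A set of geodesics is non-branching if its members are determined by their
restriction to any interval $[0,s]$, $s>0$. The space is \emph{essentially
non-branching} if each optimal dynamical plan between absolutely continuous
measures in $\Pp(X)$ gives full mass to such a set.

\paragraph{Cotangent norms.}
A \emph{test plan} is a probability measure $\pi$ on absolutely continuous
curves $[0,1]\to X$, with finite mean energy, whose time marginals are
bounded by a fixed multiple of $\mm$. The minimal weak upper gradient
$|\D f|$ is the $\mm$-a.e.\ smallest function such that
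\[
 |(f\circ\gamma)'(r)|\le|\D f|(\gamma_r)\,|\dot\gamma_r|
 \qquad\text{for $\pi\otimes\cL^1$-a.e.\ $(\gamma,r)$}
\]
for every test plan $\pi$. We write $\Ch(f)=\frac12\int|\D f|^2\d\mm$, and
refer to \cite{AGSCalc,GP} for this calculus. The condition $\RCD(K,\infty)$
means that $\CD(K,\infty)$ holds and $\Ch$ is quadratic.

Let $\ff:X\to\R^k$ be Lipschitz with bounded support. Starting from rational
$p$ and extending by continuity, we obtain seminorms $N_x$ on $\R^k$ with
\[
 N_x(p)=|\D(p\cdot\ff)|(x)\qquad\text{for every $p$ and $\mm$-a.e.\ $x$.}
\]
The dual of a seminorm $N$ is
$N^*(v)=\sup\{p\cdot v:N(p)\le1\}\in[0,\infty]$.

\subsection*{Main results}

\begin{maintheorem}\label{thm:rigidity}
For every $K\in\R$,
\[
 \BCD(K,\infty)\quad\Longleftrightarrow\quad\RCD(K,\infty).
\]
\end{maintheorem}

That RCD implies BCD is due to \cite{HLZ}, where the Jensen inequality is
derived from the evolution variational inequality (EVI), following an idea
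of Daneri and Savar\'e \cite{DS}. We reverse this derivation. Both $\Ent$
and $W_2^2$ are convex under \emph{mixtures} of measures. A minimax argument
therefore turns \eqref{eq:bcd} into one step of a discrete EVI, and iterating
this step produces the gradient flow. The proof, in
Sections~\ref{sec:minimax} and~\ref{sec:flow}, is independent of the other
new results of the paper. Since $\BCD(K,N)$ implies $\BCD(K,\infty)$
\cite[Proposition~2.7]{HL}, it also replaces the blow-up analysis in the
finite-dimensional theorem.

The second theorem concerns an arbitrary error.

\begin{maintheorem}\label{thm:almost}
Let $(X,\dist,\mm)$ satisfy $\BCD_\delta(K,\infty)$ for some $K\in\R$ and
some $\delta\in[0,\infty)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item The space is essentially non-branching.
\item Let $\ff:X\to\R^k$ be Lipschitz with bounded support. For $\mm$-a.e.\
$x$ at which $N_x$ is a norm, $(\R^k,N_x^*,\cL^k)$ satisfies
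$\BCD_\delta(0,\infty)$.
\item For all $f,g\in W^{1,2}(X,\dist,\mm)$,
\[
 \bigl|\Ch(f+g)+\Ch(f-g)-2\Ch(f)-2\Ch(g)\bigr|
 \le16\sqrt\delta\,\bigl(\Ch(f)+\Ch(g)\bigr).
\]
\end{enumerate}
\end{maintheorem}

Part~(i) cannot follow from the two-point inequality, which holds with a
finite error on a tripod \cite[Example~2.4]{HL}. Instead of counting
branches, we study the minimal cost of a three-point barycenter problem as a
function of the weights. A five-point test gives a differential inequality
of Osgood type for this function, and that inequality prevents two
Wasserstein geodesics from separating.

Part~(ii) is optimal, because a normed space is its own infinitesimal model.
Part~(iii) was proved in \cite[Corollary~3.3]{HL} under doubling and
Poincar\'e assumptions. We remove them by combining (ii) with the estimate of
\cite{HL} for normed spaces.

Now let $F$ be a norm on $\R^n$ such that $F^2/2$ is smooth away from the
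origin, with positive definite Hessian $g_v$. As in \cite{HL}, set
\[
 c_F(F)=\sup\Bigl\{\log\det\Bigl(\sum_i\lambda_ig_{v_i}\Bigr)
 -\sum_i\lambda_i\log\det g_{v_i}\Bigr\},
\]
where the supremum is over all weighted finite families of nonzero vectors.

\begin{maintheorem}\label{thm:finsler}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item For $F$ as above, $(\R^n,F,\cL^n)$ satisfies $\BCD_\delta(0,\infty)$
if and only if $\delta\ge c_F(F)$.
\item Every closed connected smooth reversible Finsler manifold, with any
smooth positive measure, satisfies $\BCD_\delta(0,\infty)$ for some finite
$\delta$.
\end{enumerate}
\end{maintheorem}

The sufficiency in (i) is \cite[Theorem~3]{HL}. The necessity replaces the
lower bound given there, which was shown to match only in order of magnitude
and only near Euclidean norms.

\subsection*{Stable classes and remaining questions}

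For fixed $K$ and $\delta$, the class of proper $\BCD_\delta(K,\infty)$
spaces is closed under pointed measured Gromov--Hausdorff convergence
\cite[Theorem~2.8]{HL}. By Theorem~\ref{thm:almost}, all these classes
consist of essentially non-branching spaces. By Theorem~\ref{thm:finsler},
together they contain all closed reversible Finsler manifolds and all smooth
strongly convex Minkowski spaces. A family of classes is unavoidable here:
as noted in \cite{HL}, smooth Minkowski planes can converge to the branching
plane $\ell_\infty^2$.

We do not treat extended metric spaces, and we do not claim that the
constant $16$ is optimal. We also leave open whether optimal plans between
absolutely continuous measures are induced by maps when $\delta$ is large.

\subsection*{Organization}

Essential non-branching is the subject of Section~\ref{sec:enb}. In
Section~\ref{sec:rigidity} we construct the gradient flow and study the
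cotangent norms. The Finsler models are treated in Section~\ref{sec:finsler}.

\section{Essential non-branching for an arbitrary error}\label{sec:enb}

\subsection{Entropy bounds, labels, and dual potentials}\label{sec:prelim}

In Sections~\ref{sec:enb} and~\ref{sec:rigidity} we assume
$\BCD_\delta(K,\infty)$ and fix $o\in X$. We use two facts from
\cite[Lemma~2.1, Proposition~2.2, Section~2.5]{HL}.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=2.8em]
\item For some $a>0$, the integral $\int e^{-a\dist^2(\cdot,o)}\d\mm$ is
finite. On $\Pp(X)$, the entropy is $W_2$-lower semicontinuous and never
equals $-\infty$.
\item Inequality \eqref{eq:bcd} holds at \emph{every} barycenter, and hence
along every $W_2$-geodesic with endpoints in $\Dom$. If the marginals are
supported in $B_R(o)$, every barycenter is supported in
$\overline B_{2R}(o)$.
\end{enumerate}
For marginals supported in $B_R(o)$ we have $\Var\le R^2$, so the curvature
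term is bounded. It will be convenient to describe couplings by random
points. For a random point $y$, we write $\Ent(y)$ for $\Ent(\law y)$.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item If the marginals are supported in $B_R(o)$ and have densities at most
$D$, every barycenter has density at most $De^{\delta+|K|R^2/2}$. In
particular, optimal dynamical plans between such measures are test plans.
\item Let $x_h,y_h$ be random points in a fixed ball, with entropies bounded
above, such that $\dist(x_h,y_h)\to0$ in probability. Then
$f(x_h)-f(y_h)\to0$ in probability for every bounded Borel function $f$.
If moreover $x_h\in E$ almost surely for a fixed Borel set $E$, then
$\PP(y_h\in E)\to1$ and $\liminf\Ent(y_h)\ge-\log\mm(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x$ have the law $\nu$ of a barycenter, and couple it optimally with
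points $x_i$ of law $\mu_i$. Condition on $x\in E$, where $\nu(E)>0$. The new
law of $x$ is a barycenter of the new laws of the $x_i$; otherwise,
replacing this part of $\nu$ would lower the cost. By (H2) and Jensen's
inequality, $-\log\mm(E)\le\log(D/\nu(E))+\delta+|K|R^2/2$. This is the
required bound.

(ii) The ball has finite measure, so the densities are uniformly integrable.
Approximating $f$ in $L^1$ by uniformly bounded Lipschitz functions gives the
first claim. Apply it to $f=\mathbf 1_E$. The entropy bound then follows from
Jensen's inequality on $E$ and on its complement in the ball.
\end{proof}

\paragraph{Labels.}
A \emph{label} is a random variable $Z$ with finitely many values. Let $\Sh$
denote Shannon entropy. For random points $y,y'$ in a bounded set, put
\begin{align*}
 \cC_Z(y,y')&=\sum_\zeta\PP(Z=\zeta)\,
   \cC\bigl(\law(y|Z=\zeta),\law(y'|Z=\zeta)\bigr),\\
 \cS_Z(y)&=\sum_\zeta\PP(Z=\zeta)\Ent\bigl(\law(y|Z=\zeta)\bigr)-\Sh(Z).
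\end{align*}
Then $\cS_Z(y)$ is the entropy of $(Z,y)$ relative to the product of counting
measure and $\mm$. The chain rule gives
\begin{equation}\label{eq:chain}
 \Ent(y)=\cS_Z(y)+\Sh(Z|y).
\end{equation}
Let $y_1,\dots,y_l$ have finite entropy. A \emph{conditional barycenter} is a
random point $x'$ whose law, given each value of $Z$, is a barycenter of the
conditional laws of the $y_i$. It minimizes
$\sum_i\lambda_i\cC_Z(\cdot,y_i)$. Averaging \eqref{eq:bcd} over the values
of $Z$ gives
\begin{equation}\label{eq:label}
 \cS_Z(x')\le\sum_i\lambda_i\cS_Z(y_i)+\delta-K\sum_i\lambda_i\cC_Z(x',y_i).
\end{equation}
To bound $\Sh(Z|y)$ we use Gibbs' inequality: for a random vector $\xi$ in
$\ZZ^k$,
\begin{equation}\label{eq:gibbs}
 \Sh(\xi)\le\EE|\xi|+\log\sum_{\zeta\in\ZZ^k}e^{-|\zeta|}.
\end{equation}

\paragraph{Dual potentials.}
Let the $\mu_i$ have bounded supports, let $w_i>0$, and put
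$V=\inf_\nu\sum_iw_i\cC(\nu,\mu_i)$. Then $V$ is also the value of the
multi-marginal problem with cost $\inf_x\sum_iw_ic(x,x_i)$. One inequality
follows by gluing, and the other by choosing an almost minimizing $x$
measurably. This cost is bounded and Lipschitz on the product of the
supports. Kantorovich duality \cite{Kellerer} therefore provides bounded
Lipschitz functions $\psi_i$ on $\supp\mu_i$ such that
\begin{equation}\label{eq:dual}
 \sum_iw_i\int\psi_i\d\mu_i=V,\qquad
 \sum_iw_i\varphi_i\ge0\ \text{ on }X,\qquad\text{where }
 \varphi_i(x):=\inf_{y\in\supp\mu_i}\{c(x,y)-\psi_i(y)\}.
\end{equation}
Each $\varphi_i$ is Lipschitz on bounded sets. Put
$u_i(x,y)=c(x,y)-\varphi_i(x)-\psi_i(y)\ge0$. If the law of $x$ is a
barycenter and $x$ is optimally coupled with points $x_i$ of law $\mu_i$,
then
\begin{equation}\label{eq:contact}
 u_i(x,x_i)=0,\qquad\sum_iw_i\varphi_i(x)=0\qquad\text{almost surely.}
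\end{equation}

\subsection{Short displacements}

Fix a Lipschitz map $\ff:X\to\R^k$ with bounded support. We construct short
displacements that preserve a restriction of $\mm$ and change $\ff$ by a
prescribed vector. They will play the part of translations. The idea of
shifting time along a family of curves comes from the theory of Alberti
representations; compare \cite{CKS,EBS}.

For a seminorm $N$ and a Borel set $S$, let
\[
 S(N,\vartheta)=\{x\in S:|N_x(p)-N(p)|\le\vartheta|p|\text{ for all }p\}.
\]
We say that $N$ \emph{occurs on $S$} if this set has positive measure for
every $\vartheta>0$. By separability, $N_x$ occurs on $S$ for $\mm$-a.e.\
$x\in S$.

A bounded Borel set $E$ of positive measure \emph{carries $(v,L)$ with error
$\vartheta$} if the following holds. For every Borel set $E'\subset E$ of
positive measure and every $h>0$, there are random points $x,y_h$, both of
law $\mm_{E'}$, such that
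\begin{equation}\label{eq:carry}
 \PP\bigl(\dist(x,y_h)\le hL,\ \ |\ff(y_h)-\ff(x)-hv|\le h\vartheta\bigr)
 \longrightarrow1\qquad(h\downarrow0).
\end{equation}
We call $y_h$ a displacement of $x$ by $hv$.

\begin{lemma}\label{lem:displacement}
Let $N$ occur on $S$, let $\mathcal V\subset\{N^*<\infty\}$ be finite, and
let $\vartheta>0$. Then there is a set $E\subset S(N,\vartheta)$ that carries
$(v,N^*(v))$ with error $\vartheta$ for every $v\in\mathcal V$.
\end{lemma}

\begin{proof}
Let $B$ be the set of vectors $v$ with the following property. For each
$\vartheta>0$ there is $\vartheta'>0$ such that every subset of
$S(N,\vartheta')$ of positive measure contains a set carrying $(v,1)$ with
error $\vartheta$. It suffices to show that $B\supset\{N^*\le1\}$. Indeed, we
can then rescale $h$ and pass to nested subsets, one for each element of
$\mathcal V$.

The set $B$ is closed and contains $0$. It is also convex: on a common
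subset, displacements with parameters $sh$ and $(1-s)h$ can be composed,
because both preserve $\mm_{E'}$. The set $\{N^*\le1\}=\partial N(0)$ is the
closed convex hull of the gradients of $N$ at its points of
differentiability \cite[Theorem~25.6]{Rock}. Hence we need only consider
$v=\D N(p)$, and we may assume $N(p)>0$, since otherwise $v=0$.

Let $\vartheta'$ be small, and let $S'\subset S(N,\vartheta')$ be bounded
and of positive measure. By minimality, lowering $|\D(p\cdot\ff)|$ to
$N(p)-2\vartheta'|p|$ on $S'$ does not give a weak upper gradient. Reversing
time if necessary, we find a test plan $\pi$ and a set $\mathcal A$ of pairs
$(\gamma,r)$ of positive $\pi\otimes\cL^1$-measure on which $\gamma_r\in S'$,
$|\dot\gamma_r|>0$, and the vector $w=(\ff\circ\gamma)'(r)/|\dot\gamma_r|$
satisfies
\[
 p\cdot w>N(p)-2\vartheta'|p|,\qquad
 q\cdot w\le N(q)+\vartheta'|q|\quad\text{for all }q .
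\]
Since $\partial N(p)=\{v\}$, compactness shows that these inequalities force
$|w-v|<\vartheta/2$ once $\vartheta'$ is small enough. Shrink $\mathcal A$ so
that the speed is almost constant on it. There is then $s>0$ with
$|\dot\gamma_r|<s$ and $|(\ff\circ\gamma)'(r)/s-v|<\vartheta$ on $\mathcal A$.

The image of $(\pi\otimes\cL^1)|_{\mathcal A}$ under
$(\gamma,r)\mapsto\gamma_r$ has the form $\omega\mm$. Put
$E=S'\cap\{\omega>0\}$. Given $E'\subset E$, choose $(\gamma,r)$ at random
with density
\[
 \frac{\mathbf 1_{\mathcal A}(\gamma,r)\,\mathbf 1_{E'}(\gamma_r)}
 {\omega(\gamma_r)\,\mm(E')}
\]
relative to $\pi\otimes\cL^1$. Set $x=\gamma_r$ and $y_h=\gamma_{r+h/s}$,
where curves are extended as constants after time $1$. Then $x$ has law
$\mm_{E'}$, and \eqref{eq:carry} holds with $L=1$ by almost everywhere
differentiability. Translation in $r$ is continuous in
$L^1(\pi\otimes\cL^1)$, so the law of $y_h$ tends to $\mm_{E'}$ in total
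variation. Changing $y_h$ on an event of vanishing probability makes its law
exactly $\mm_{E'}$.
\end{proof}

\subsection{Second variation with respect to the weights}

Let $\mu_0,\mu_1,\mu_2$ be supported in $B_R(o)$ and have densities at most
$D$. For $0<t<1$ and $0\le\lambda\le1$, define
\[
 (w_0,w_1,w_2)=\Bigl(\frac1t,\frac\lambda{1-t},\frac{1-\lambda}{1-t}\Bigr),
 \qquad G_{t,\lambda}(\nu)=\sum_iw_i\cC(\nu,\mu_i),\qquad
 V(t,\lambda)=\min_\nu G_{t,\lambda}(\nu).
\]
For three Dirac masses in Euclidean space, $\partial_tV$ and
$-\partial_\lambda^2V$ are both multiples of the squared distance between
$\mu_1$ and $\mu_2$. Our aim is to bound the first quantity by the second in
general.

Fix a compact interval $I\subset(0,1)$, and let $t\in I$ and
$\lambda\in[\frac14,\frac34]$. For all parameters in
$I\times[\frac18,\frac78]$ we have $\frac18\le w_i\le\bar w$, where $\bar w$
depends only on $I$. Let $\nu=\rho\mm$ minimize $G_{t,\lambda}$, and take
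$\varphi_i,\psi_i,u_i$ and $(x,x_0,x_1,x_2)$ as in
\eqref{eq:dual}--\eqref{eq:contact}. We cut off the potentials outside a
large ball when taking weak gradients.

The metric Brenier theorem of \cite[Section~10]{AGSCalc} takes the form
\begin{equation}\label{eq:brenier}
 |\D\varphi_i|(x)=\dist(x,x_i)\qquad\text{almost surely.}
\end{equation}
We recall the argument. Since $u_i(x,x_i)=0$, the ascending slope of
$\varphi_i$ at $x$ is at most $\dist(x,x_i)$, and hence so is
$|\D\varphi_i|(x)$. The optimal geodesics from $x$ to $x_i$ form a test plan,
and they satisfy
$\varphi_i(\gamma_0)-\varphi_i(\gamma_r)\ge(r-r^2/2)\dist^2(x,x_i)$. Divide by
$r$ and let $r\downarrow0$. Lemma~\ref{lem:basic}(ii) gives
$\EE\,\dist^2(x,x_i)\le\EE[|\D\varphi_i|(x)\,\dist(x,x_i)]$, which proves
\eqref{eq:brenier}.

Set
\[
 \ff=\frac{(\varphi_1,\varphi_2)}{1-t},\qquad
 p_1=(1,0),\quad p_2=(0,1),\quad p_0=(\lambda,1-\lambda).
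\]
By \eqref{eq:contact}, $p_0\cdot\ff=-\varphi_0/t$ holds $\nu$-a.e. Locality
of weak gradients and \eqref{eq:brenier} show that, almost surely,
$N_x(p_0)=\dist(x,x_0)/t$ and $N_x(p_i)=\dist(x,x_i)/(1-t)$ for $i=1,2$.
Consequently
\begin{equation}\label{eq:beta}
 \partial_tG_{t,\lambda}(\nu)=\int\beta\d\nu,\qquad
 \beta(x):=\tfrac12\bigl(\lambda N_x(p_1)^2+(1-\lambda)N_x(p_2)^2
 -N_x(p_0)^2\bigr)\ge0 .
\end{equation}
The function $\beta$ is bounded $\nu$-a.e.\ in terms of $R$ and $I$. Using
$u_0(x,x_0)=0$ once more, we find a Borel set $S\subset\overline B_{2R}(o)$
with $\nu(S)=1$ such that
\begin{equation}\label{eq:onesided}
 p_0\cdot\bigl(\ff(y)-\ff(y')\bigr)
 \le N_y(p_0)\,\dist(y,y')+\frac{\dist^2(y,y')}{2t}\qquad(y,y'\in S).
\end{equation}

\begin{proposition}\label{prop:variation}
There is a constant $A$, depending only on $\delta,K,R,I$, with the
following property. For $0<\theta_0<D$ and $\Gamma=1+\log(D/\theta_0)$,
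\[
 \int_{\{\rho\ge\theta_0\}}\beta\d\nu\le A\Gamma\,
 \liminf_{\eta\downarrow0}
 \frac{G_{t,\lambda+\eta}(\nu)-V(t,\lambda+\eta)}{\eta^2}.
\]
\end{proposition}

The proof labels each point by the change of the dual potentials at that
point. If the right-hand side were too small, a suitable conditional
barycenter would almost remember its label, while one of its marginals would
forget it. This is incompatible with \eqref{eq:label}.

\begin{proof}
\textbf{Step 1. Localization.}
Primes denote the weights and potentials for $(t,\lambda+\eta)$. Put
\[
 \Delta_\eta=\sum_iw_i'\bigl(c(x,x_i)-\psi_i'(x_i)\bigr)
 =\sum_iw_i'u_i'(x,x_i)+\sum_iw_i'\varphi_i'(x).
\]
Both sums on the right are nonnegative, and
$\EE\Delta_\eta=G_{t,\lambda+\eta}(\nu)-V(t,\lambda+\eta)$. Let
$g_i=\varphi_i'-\varphi_i$ and $f=(p_1-p_2)\cdot\ff$. By \eqref{eq:contact}
we have $\sum_iw_i'\varphi_i(x)=\eta f(x)$, so that
\begin{equation}\label{eq:fg}
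 \Bigl|\eta f(x)+\sum_iw_i'g_i(x)\Bigr|\le\Delta_\eta .
\end{equation}
We will show that every subset $S'$ of $S\cap\{\rho\ge\theta_0,\ \beta>0\}$
of positive measure contains a set $E$ of positive measure with
\begin{equation}\label{eq:local}
 \int_E\beta\d\nu\le A\Gamma\liminf_{\eta\downarrow0}
 \eta^{-2}\,\EE[\mathbf 1_E(x)\Delta_\eta].
\end{equation}
Countably many disjoint such sets cover $S\cap\{\rho\ge\theta_0,\ \beta>0\}$
up to a null set. The proposition then follows from Fatou's lemma.

Shrink $S'$ so that $\beta$ is bounded away from zero on it, and
$\theta\le\rho\le2\theta$ there for some $\theta\ge\theta_0$. Let $N$ occur
on $S'$. Put $\Phi=N^2/2$, whose Legendre transform is $\Phi^*=(N^*)^2/2$.
Choose $v_i\in\partial\Phi(p_i)$ for $i=0,1,2$, and set
$\alpha=(p_1-p_2)\cdot(v_1-v_2)$. The subgradient inequalities at $p_1$ and
$p_2$ give
\begin{equation}\label{eq:alpha}
 0<\lambda\Phi(p_1)+(1-\lambda)\Phi(p_2)-\Phi(p_0)
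 \le\lambda(1-\lambda)\alpha\le\alpha/4 .
\end{equation}
By monotonicity, $(p_1-p_2)\cdot v_0$ lies between $(p_1-p_2)\cdot v_2$ and
$(p_1-p_2)\cdot v_1$. Hence the convex function
$b(v)=\Phi^*(v)+\Phi(p_0)-p_0\cdot v$ satisfies
$b(v_i)\le(v_i-v_0)\cdot(p_i-p_0)\le\alpha$ for $i=1,2$. It follows that
\begin{equation}\label{eq:b}
 b\le\alpha\qquad\text{on the segment }[v_1,v_2].
\end{equation}

Let $n$ be an integer, to be chosen in Step~4 in terms of $\delta,K,R,I$
only. Put $v^j=v_2+\frac jn(v_1-v_2)$ for $1\le j\le n$. Let
$\vartheta<\alpha/(8n)$ be sufficiently small in terms of $N$ and $\alpha$.
Lemma~\ref{lem:displacement}, applied to $v^1,\dots,v^n$ and $-v_1$, gives a
set $E\subset S'(N,\vartheta)$. By \eqref{eq:alpha}, $\beta\le\alpha$ on $E$.

Reweight the law of $(x,x_0,x_1,x_2)$ by the factor
$\mathbf 1_E(x)/(\rho(x)\mm(E))$. Now $x$ has law $\mm_E$, and each $x_i$ has
density at most $D/(\theta\mm(E))$. Set
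\[
 h=\frac{\eta}{4n(1+3\bar w)\Gamma},\qquad \sigma=\Gamma h^2\alpha .
\]
We claim that the reweighted mean of $\Delta_\eta$ exceeds $\sigma/4$ for all
small $\eta$. For the original law, this gives
$\EE[\mathbf 1_E(x)\Delta_\eta]\ge\theta\mm(E)\sigma/4\ge\nu(E)\sigma/8$.
Hence \eqref{eq:local} holds with $A=128n^2(1+3\bar w)^2$. Suppose that the
claim fails along a sequence $\eta\downarrow0$.

\textbf{Step 2. Five marginals.}
Let $J$ be uniform on $\{1,\dots,n\}$ and independent of $x$. Let $y^+$ be a
displacement of $x$ by $hv^J$, and $y^-$ a displacement of $x$ by $-hv_1$.
Both have law $\mm_E$, and $y^+$ is independent of $J$. For small $\eta$,
with probability at least $\frac12$, we have $\Delta_\eta\le\sigma$ and the
estimates in \eqref{eq:carry} hold for $y^+$ and $y^-$. From now on we
condition on this event, which increases densities by a factor of at most
$2$. Define the label
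\[
 Z=\bigl(\lfloor g_i(x)/\sigma\rfloor\bigr)_{i=0,1,2}\in\ZZ^3 .
\]
By \eqref{eq:fg}, $Z$ determines $f(x)$ up to an error
$(1+3\bar w)\sigma/\eta=h\alpha/(4n)$. On the other hand,
\[
 \bigl|f(y^+)-f(x)-h(p_1-p_2)\cdot v_2-h\alpha J/n\bigr|
 \le2h\vartheta<h\alpha/(4n).
\]
Thus $J$ is a function of $(Z,y^+)$. The density of $(Z,y^+)$ is therefore
bounded by the supremum of the density of $(J,y^+)$, which is at most
$2/(n\mm(E))$. With $s_0=\log(2/\mm(E))$, we obtain
\[
 \cS_Z(y^+)\le s_0-\log n,\qquad \cS_Z(y^-)\le s_0,\qquad
 \cS_Z(x_i)\le s_0+\Gamma .
\]
Let $x'$ be a conditional barycenter of $x_0,x_1,x_2,y^+,y^-$, with weights
proportional to $(w_i+w_i')/\Gamma$ for $x_i$ and to $1$ for each of
$y^\pm$. The sum of these five numbers lies in $[2,2+6\bar w]$. By
\eqref{eq:label},
\begin{equation}\label{eq:upper}
 \cS_Z(x')\le s_0+3\bar w+\delta+2|K|R^2-\frac{\log n}{2+6\bar w}.
\end{equation}

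\textbf{Step 3. The cost of $x'$.}
Choose $\tilde x_i$ optimally coupled with $x'$ given $Z$, in such a way that
$(Z,\tilde x_i)$ has the law of $(Z,x_i)$. Put $e_i=\EE u_i(x',\tilde x_i)$
and $e_i'=\EE u_i'(x',\tilde x_i)$. From \eqref{eq:dual}, \eqref{eq:contact},
and $\Delta_\eta\le\sigma$, we get
\[
 \sum_i(w_i+w_i')\bigl(\cC_Z(x',x_i)-\EE c(x,x_i)\bigr)
 \ge\sum_i(w_ie_i+w_i'e_i')-\sigma .
\]
Comparing $x'$ with the competitor $x$ therefore gives
\begin{equation}\label{eq:minimal}
 \frac1\Gamma\Bigl(\sum_i(w_ie_i+w_i'e_i')-\sigma\Bigr)
 +\cC_Z(x',y^+)+\cC_Z(x',y^-)
 \le h^2\,\EE\bigl[\Phi^*(v^J)+\Phi^*(v_1)\bigr].
\end{equation}
In particular, $\cC_Z(x',y^+)=O(h^2)$.

Next we bound the two terms $\cC_Z(x',y^\pm)$ from below. Let
$\ell=N(p_0)+\vartheta$. For $y,y'\in E$, \eqref{eq:onesided} and Young's
inequality give
\[
 h\,p_0\cdot(\ff(y)-\ff(y'))\le h^2\ell^2
 +\Bigl(\frac12+\frac ht\Bigr)c(y,y').
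\]
Integrate this against the optimal couplings of $y^+$ and $y^-$ given $Z$.
Since $\cC_Z(y^+,y^-)=O(h^2)$, the triangle inequality and \eqref{eq:carry}
yield
\[
 \cC_Z(x',y^+)+\cC_Z(x',y^-)\ge\tfrac12\cC_Z(y^+,y^-)
 \ge h^2\bigl(\EE[p_0\cdot(v^J+v_1)]-2\vartheta-\ell^2\bigr)-O(h^3).
\]
Insert this in \eqref{eq:minimal} and use $\ell^2=2\Phi(p_0)+O(\vartheta)$.
By \eqref{eq:b}, for small $\vartheta$ and $h$,
\begin{equation}\label{eq:excess}
 \sum_i(w_ie_i+w_i'e_i')
 \le\sigma+\Gamma h^2\bigl(\EE b(v^J)+b(v_1)+O(\vartheta)+O(h)\bigr)
 \le4\sigma .
\end{equation}

\textbf{Step 4. The barycenter remembers its label.}
Fix $i$. By gluing, choose $\tilde x$ such that $(Z,\tilde x,\tilde x_i)$ has
the law of $(Z,x,x_i)$. Then $u_i(\tilde x,\tilde x_i)=0$,
$u_i'(\tilde x,\tilde x_i)\le8\sigma$, and
$Z_i=\lfloor g_i(\tilde x)/\sigma\rfloor$. Moreover,
\[
 g_i(x')-g_i(\tilde x)
 =(u_i-u_i')(x',\tilde x_i)-(u_i-u_i')(\tilde x,\tilde x_i).
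\]
By \eqref{eq:excess}, $e_i+e_i'\le32\sigma$. Hence
$\EE\bigl|Z_i-\lfloor g_i(x')/\sigma\rfloor\bigr|\le41$, and \eqref{eq:gibbs}
bounds $\Sh(Z|x')$ by an absolute constant.

In view of \eqref{eq:chain} and \eqref{eq:upper}, we can now choose $n$,
depending only on $\delta,K,R,I$, so that
\[
 \Ent(x')\le-\log\mm(E)-1 .
\]
However, $x'$ lies in a fixed ball, and its law is at $W_2$-distance $O(h)$
from the law of $y^+\in E$. This contradicts Lemma~\ref{lem:basic}(ii) and
proves the claim.
\end{proof}

\subsection{Non-branching of Wasserstein geodesics}

\begin{proposition}\label{prop:wasserstein-nb}
Let $\mu_0,\mu_1,\mu_2$ have bounded supports and bounded densities. Suppose
that a $W_2$-geodesic from $\mu_0$ to $\mu_1$ and a $W_2$-geodesic from
$\mu_0$ to $\mu_2$ coincide at some time $t_0\in(0,1)$. Then $\mu_1=\mu_2$.
\end{proposition}

\begin{proof}
Define
\[
 \cE(t,\lambda)=V(t,\lambda)-\lambda\cC(\mu_0,\mu_1)
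 -(1-\lambda)\cC(\mu_0,\mu_2),\qquad
 M(t)=\int_{1/4}^{3/4}\cE(t,\lambda)\d\lambda .
\]
The triangle inequality gives $\cE\ge0$, and the hypothesis gives $M(t_0)=0$.
As an infimum of linear functions, $V$ is concave in the weights. Thus $\cE$
is locally Lipschitz on $(0,1)^2$ and concave in $\lambda$.

Fix $I=[t_0,t_1]$ with $t_1<1$. For a.e.\
$(t,\lambda)\in I\times[\frac14,\frac34]$, the function $V$ is differentiable
in $t$ and has a second-order expansion in $\lambda$. Let $\nu$ be a
minimizer at such a point. As a function of the parameters, $G(\nu)$ touches
$V$ from above there, and it is affine in $\lambda$. Therefore
$\partial_t\cE=\int\beta\d\nu$, and the lower limit in
Proposition~\ref{prop:variation} equals $-\frac12\partial_\lambda^2\cE$. Since
$\nu(\rho<\theta_0)\le\theta_0\,\mm(\overline B_{2R}(o))$, we obtain
\[
 \partial_t\cE\le A\Bigl(1+\log\frac D{\theta_0}\Bigr)
 (-\partial_\lambda^2\cE)+A\theta_0 .
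\]
Here and below, $A$ is independent of $t,\lambda,\theta_0$.

Because $\cE(t,\cdot)$ is concave and nonnegative on $[0,1]$,
\[
 \int_{1/4}^{3/4}(-\partial_\lambda^2\cE)\d\lambda
 \le4\cE(t,\tfrac14)+4\cE(t,\tfrac34)\le16M(t).
\]
Thus $M'\le A(1+\log(D/\theta_0))M+A\theta_0$ a.e.\ on $I$. If $M(s)=0$,
Gr\"onwall's lemma gives
\[
 M(t)\le A\theta_0\,(eD/\theta_0)^{A(t-s)}\qquad(s\le t\le t_1).
\]
For $t-s<1/A$, the right-hand side tends to zero as $\theta_0\downarrow0$.
Finitely many repetitions show that $M=0$ on $I$.

It follows that $\cE(t,\frac12)=0$ for every $t\in[t_0,1)$. A minimizer of
$G_{t,1/2}$ is then a time-$t$ point between $\mu_0$ and each of
$\mu_1,\mu_2$. Hence
$W_2(\mu_1,\mu_2)\le(1-t)\bigl(W_2(\mu_0,\mu_1)+W_2(\mu_0,\mu_2)\bigr)$, and
we let $t\uparrow1$.
\end{proof}

\begin{theorem}[Essential non-branching]\label{thm:enb}
For every finite $\delta$, each $\BCD_\delta(K,\infty)$ space is essentially
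non-branching.
\end{theorem}

\begin{proof}
Let $\pi$ be an optimal dynamical plan between $\rho_0\mm$ and $\rho_1\mm$,
and fix rational numbers $0<s<t\le1$. Let $\gamma,\tilde\gamma$ have law
$\pi$, agree on $[0,s]$, and be conditionally independent given this common
restriction.

Suppose that $\PP(\gamma_t\ne\tilde\gamma_t)>0$. Then there is an event of
positive probability on which the following hold: $\gamma_t$ and
$\tilde\gamma_t$ lie in two fixed disjoint balls, both curves stay in a fixed
ball, and $\rho_0,\rho_1$ are bounded by a constant at their respective
endpoints. Conditioned on this event, the laws of $\gamma$ and $\tilde\gamma$
are optimal dynamical plans with bounded endpoint densities. By
Lemma~\ref{lem:basic}(i), their marginals at time $t$ have bounded densities
too. The marginals agree at times $0$ and $s$ and differ at time $t$. This
contradicts Proposition~\ref{prop:wasserstein-nb}, applied on $[0,t]$.

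Thus $\gamma_t$ is $\pi$-a.s.\ a Borel function of $\gamma|_{[0,s]}$. The
geodesics that satisfy these countably many identities form a non-branching
set of full measure.
\end{proof}

\section{Dimension-free rigidity and cotangent norms}\label{sec:rigidity}

\subsection{A discrete evolution variational inequality}\label{sec:minimax}

The next lemma is an instance of Ky Fan's minimax principle \cite{Fan}.

\begin{lemma}\label{lem:minimax}
There is $\tau_0>0$ with the following property. For every $\tau\in(0,\tau_0)$
and $\mu\in\Pp(X)$, there exists $\mu^+\in\Dom$ such that
\begin{equation}\label{eq:devi}
 (1+K\tau)\,\cC(\mu^+,\eta)-\cC(\mu,\eta)
 \le\tau\bigl(\Ent(\eta)-\Ent(\mu^+)+\delta\bigr)
 \qquad\text{for all }\eta\in\Dom .
\end{equation}
\end{lemma}

\begin{proof}
For $\eta,\sigma\in\Dom$, put
\[
 \Psi_\eta(\sigma)=(1+K\tau)\cC(\sigma,\eta)+\tau\Ent(\sigma)
 -\cC(\mu,\eta)-\tau\Ent(\eta)-\tau\delta .
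\]
Let $\mm_a$ be the probability measure proportional to
$e^{-a\dist^2(\cdot,o)}\mm$, with $a$ as in (H1). On $\Pp(X)$ we have
\begin{equation}\label{eq:weighted}
 \Ent(\sigma)=\Ent_{\mm_a}(\sigma)-a\int\dist^2(x,o)\d\sigma(x)
 +\text{const},
\end{equation}
where $\Ent_{\mm_a}\ge0$ is the entropy relative to $\mm_a$. Choose $\tau_0$
so that $(1+K\tau)/2-2a\tau\ge\frac14$ for $\tau<\tau_0$. The continuous cost
\[
 \kappa(x,y)=(1+K\tau)c(x,y)-a\tau\dist^2(x,o)+2a\tau\dist^2(y,o)
\]
then satisfies $\kappa\ge\dist^2/4$. Up to an additive constant,
$\Psi_\eta(\sigma)$ is the sum of $\tau\Ent_{\mm_a}(\sigma)$ and the optimal
$\kappa$-cost from $\sigma$ to $\eta$. This expression is defined for all
probability measures $\sigma$, and it is finite exactly on $\Dom$. Both
summands are nonnegative, convex under mixtures, and narrowly lower
semicontinuous. The first has narrowly compact sublevel sets. Hence
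$\Psi_\eta$ is convex and has narrowly compact sublevel sets.

It therefore suffices to show that any finitely many of the sets
$\{\Psi_\eta\le0\}$ have a common point. Suppose that this fails for
$\eta_1,\dots,\eta_l$. By compactness,
$\varepsilon:=\min_\sigma\max_i\Psi_{\eta_i}(\sigma)$ is positive. The set
\[
 \{y\in\R^l:\text{there is $\sigma$ with }y_i>\Psi_{\eta_i}(\sigma)
 \text{ for all }i\}
\]
is open, convex, and stable under increasing the coordinates. It does not
contain $(\varepsilon,\dots,\varepsilon)$. Separation gives $\lambda_i\ge0$
with $\sum_i\lambda_i=1$ and
$\sum_i\lambda_i\Psi_{\eta_i}(\sigma)\ge\varepsilon$ for all $\sigma\in\Dom$.

Discard the zero weights, and let $\sigma$ be a barycenter of the $\eta_i$
that satisfies \eqref{eq:bcd}. Since
$\sum_i\lambda_i\cC(\mu,\eta_i)\ge\Var/2$, we get
\[
 \sum_i\lambda_i\Psi_{\eta_i}(\sigma)
 \le\tau\Bigl(\frac K2\Var+\Ent(\sigma)
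 -\sum_i\lambda_i\Ent(\eta_i)-\delta\Bigr)\le0 .
\]
This is a contradiction.
\end{proof}

\subsection{The gradient flow of the entropy}\label{sec:flow}

An $\mathrm{EVI}_K$ gradient flow from $\mu$ is a locally absolutely
continuous curve $(\mu_t)_{t>0}$ in $\Pp(X)$ that tends to $\mu$ as
$t\downarrow0$ and satisfies, for each $\eta\in\Dom$ and a.e.\ $t$,
\[
 \frac{\mathrm d}{\mathrm dt}\cC(\mu_t,\eta)+K\cC(\mu_t,\eta)
 \le\Ent(\eta)-\Ent(\mu_t).
\]
We obtain it by comparing two step sizes, in the manner of
\cite[Chapter~4]{AGSBook}.

\begin{proposition}\label{prop:flow}
If $\delta=0$, an $\mathrm{EVI}_K$ gradient flow starts from every
$\mu\in\Pp(X)$.
\end{proposition}

\begin{proof}
First let $\mu\in\Dom$. For each small $\tau$, define $\mu_\tau^0=\mu$ and
choose $\mu_\tau^{n+1}=(\mu_\tau^n)^+$ by Lemma~\ref{lem:minimax}. We consider
times $n\tau\le T$. Constants may depend on $T$ and $\mu$, but not on $\tau$.

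Taking $\eta=\mu_\tau^n$ in \eqref{eq:devi} gives
\begin{equation}\label{eq:energy}
 \cC(\mu_\tau^{n+1},\mu_\tau^n)
 \le2\tau\bigl(\Ent(\mu_\tau^n)-\Ent(\mu_\tau^{n+1})\bigr).
\end{equation}
In particular, the entropies are nonincreasing. By \eqref{eq:weighted},
$\Ent\ge-A(1+\cC(\cdot,\mu))$ for some $A$. Taking $\eta=\mu$ in
\eqref{eq:devi} and applying the discrete Gr\"onwall lemma, we see that
$\cC(\mu_\tau^n,\mu)$ is bounded. Hence the entropies are bounded as well.

Write $\mu^n=\mu_\tau^n$ and $\nu^n=\mu_{\tau/2}^{2n}$. Apply
\eqref{eq:devi} to $\mu^n$ with $\eta=\nu^n$. Apply it also to two
consecutive half steps with $\eta=\mu^{n+1}$, and use the monotonicity of the
entropy. The results are
\begin{align*}
 (1+K\tau)\cC(\mu^{n+1},\nu^n)-\cC(\mu^n,\nu^n)
 &\le\tau\bigl(\Ent(\nu^n)-\Ent(\mu^{n+1})\bigr),\\
 (1+K\tau)\cC(\mu^{n+1},\nu^{n+1})-\cC(\mu^{n+1},\nu^n)
 &\le\tau\bigl(\Ent(\mu^{n+1})-\Ent(\nu^{n+1})\bigr)+O(\tau^2).
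\end{align*}
Multiply the second inequality by $1+K\tau$ and add the first. For
$b_n=\cC(\mu^n,\nu^n)$, this gives
\[
 (1+K\tau)^2b_{n+1}-b_n
 \le\tau\bigl(\Ent(\nu^n)-\Ent(\nu^{n+1})\bigr)+O(\tau^2),\qquad b_0=0 .
\]
The entropy differences are nonnegative and have bounded sum, so
$b_n=O(\tau)$. Together with \eqref{eq:energy}, this shows that the piecewise
constant interpolants for $\tau$ and $\tau/2$ are at uniform $W_2$-distance
$O(\sqrt\tau)$.

Along $\tau=2^{-j}$, the interpolants therefore converge locally uniformly to
a curve $(\mu_t)_{t\ge0}$ with $\mu_0=\mu$. By \eqref{eq:energy}, the discrete
actions $\sum_nW_2^2(\mu^{n+1}_\tau,\mu^n_\tau)/\tau$ are bounded, so this
curve is locally absolutely continuous. Sum \eqref{eq:devi} over $n$, and use
(H1) and Fatou's lemma. For $s<t$ we obtain
\[
 \cC(\mu_t,\eta)-\cC(\mu_s,\eta)
 +\int_s^t\bigl(K\cC(\mu_r,\eta)+\Ent(\mu_r)\bigr)\d r\le(t-s)\Ent(\eta).
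\]
Differentiating gives the EVI.

Finally, $\mathrm{EVI}_K$ flows are $K$-contractive and regularizing, so
their existence extends from the dense set $\Dom$ to its closure $\Pp(X)$;
see \cite[Section~2]{AGSRCD} and \cite[Theorem~3.5]{MS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
By \cite[Theorem~6.1]{AGMR}, a length space with the integrability property
in (H1) is $\RCD(K,\infty)$ precisely when an $\mathrm{EVI}_K$ gradient flow
of the entropy starts from every point of $\Pp(X)$. Hence
Proposition~\ref{prop:flow} shows that $\BCD(K,\infty)$ implies
$\RCD(K,\infty)$. Conversely, on an $\RCD(K,\infty)$ space, finite families in
$\Dom$ have barycenters, and these satisfy \eqref{eq:bcd} with $\delta=0$
\cite[Theorems~1.3 and~1.4]{HLZ}.
\end{proof}

\subsection{The entropy inequality on cotangent norms}

We return to a general $\delta$. Instead of blowing up $X$, we lift measures
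from $\R^k$ to $X$ by short displacements, and project their barycenter back
with $\ff$.

\begin{proposition}\label{prop:cotangent}
Let $\ff:X\to\R^k$ be Lipschitz with bounded support, and let $N$ be a norm
that occurs on $X$. Then $(\R^k,N^*,\cL^k)$ satisfies $\BCD_\delta(0,\infty)$.
\end{proposition}

\begin{proof}
Write $\|\cdot\|=N^*$, and let $r_0$ be the maximum of this norm on
$[-1,1]^k$. Wasserstein distances on $\R^k$ refer to $\|\cdot\|$. Fix weights
$\lambda_1,\dots,\lambda_l$.

We first prove a lattice version. Let $\xi,\xi_1,\dots,\xi_l$ be random
vectors in $\ZZ^k$ with finitely many values, and put
$\Lambda^2=\sum_i\lambda_i\EE\|\xi_i-\xi\|^2$. We claim that there is a random
vector $\xi'$ in $\ZZ^k$ with
\begin{equation}\label{eq:lattice}
 \Sh(\xi')\ge\sum_i\lambda_i\Sh(\xi_i)-\delta,\qquad
 \Bigl(\sum_i\lambda_iW_2^2(\law\xi',\law\xi_i)\Bigr)^{1/2}\le\Lambda+r_0 .
\end{equation}
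Below, $o(1)$ refers to the limit $h\downarrow0$ followed by
$\vartheta\downarrow0$.

\textbf{Step 1. Lifting.}
Apply Lemma~\ref{lem:displacement} to all values of the vectors $\xi_i-\xi$.
This gives a set $E\subset X(N,\vartheta)$. Let $x$ have law $\mm_E$ and be
independent of $(\xi,\xi_1,\dots,\xi_l)$. Let $y_i$ be a displacement of $x$
by $h(\xi_i-\xi)$. Then $y_i$ has law $\mm_E$ and is independent of $\xi_i$.

By averaging, there is $s\in[0,1)^k$ such that, with probability at least
$1-2k\vartheta$, all coordinates of $\ff(x)/h+s$ are at distance more than
$\vartheta$ from $\ZZ$. Set
\[
 Q(y)=\lfloor\ff(y)/h+s\rfloor\in\ZZ^k,\qquad Z=Q(x)-\xi .
\]
With probability $1-o(1)$, we have $Q(y_i)-Z=\xi_i$ and
$\dist(x,y_i)\le h\|\xi_i-\xi\|$ for all $i$. We condition on this event.

Let $P_i$ be the original mass function of $\xi_i$. The density of $(Z,y_i)$
at $(\zeta,y)$ is at most $(1+o(1))P_i(Q(y)-\zeta)/\mm(E)$. Hence
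$\cS_Z(y_i)\le-\log\mm(E)-\Sh(\xi_i)+o(1)$. Let $x'$ be a conditional
barycenter of the $y_i$. Comparison with $x$ and \eqref{eq:label} give
\begin{equation}\label{eq:lifted}
 2\sum_i\lambda_i\cC_Z(x',y_i)\le h^2(\Lambda^2+o(1)),\qquad
 \cS_Z(x')\le-\log\mm(E)-\sum_i\lambda_i\Sh(\xi_i)+\delta+o(1).
\end{equation}

\textbf{Step 2. Projecting.}
Let $\gamma^i$ be a random geodesic, optimal given $Z$, such that
$\gamma^i_0=x'$ and $(Z,\gamma_1^i)$ has the law of $(Z,y_i)$. Put
\[
 \xi'=Q(x')-Z,\qquad\tilde\xi_i=Q(\gamma^i_1)-Z,\qquad
 d_i=\dist(\gamma_0^i,\gamma_1^i)/h .
\]
Then $\tilde\xi_i$ has the conditioned law of $\xi_i$. Since $\ff$ is
Lipschitz, the second moments of $Q(\gamma^i_r)-Z$ are bounded uniformly in
$r,h,\vartheta$. By \eqref{eq:gibbs}, so is $\Sh(Z|\gamma_r^i)$.

For fixed $\vartheta$, the two-point case of (H2) bounds $\cS_Z(\gamma^i_r)$
from above. By \eqref{eq:chain}, $\Ent(\gamma^i_r)$ is bounded above too.
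Lemma~\ref{lem:basic}(ii) now shows that, as $h\downarrow0$, we have
$\PP(\gamma_r^i\notin E)\to0$ for each $r$, and
$\liminf\Ent(x')\ge-\log\mm(E)$. With \eqref{eq:chain} and
\eqref{eq:lifted}, this gives
\[
 \Sh(\xi')\ge\Sh(Z|x')=\Ent(x')-\cS_Z(x')
 \ge\sum_i\lambda_i\Sh(\xi_i)-\delta-o(1).
\]

The label has finitely many values, so the law of $\gamma^i$ is a test plan
by Lemma~\ref{lem:basic}(i). Thus $\|(\ff\circ\gamma^i)'(r)\|$ is at most
$(1+O(\vartheta))hd_i$ when $\gamma_r^i\in E$. At other times it is at most
$Ahd_i$, where $A$ depends only on $\ff$ and $N$. Therefore
\[
 \|\xi'-\tilde\xi_i\|\le r_0+
 \bigl(1+O(\vartheta)+A\,\cL^1\{r:\gamma_r^i\notin E\}\bigr)d_i .
\]
The measure of the exceptional set of times tends to zero in probability as
$h\downarrow0$. Take subsequential limits in law of
$(\xi',(\tilde\xi_i),(d_i))$, first in $h$ and then in $\vartheta$. In the
limit, $\tilde\xi_i$ has the original law of $\xi_i$,
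$\|\xi'-\tilde\xi_i\|\le r_0+d_i$, and
$\sum_i\lambda_i\EE d_i^2\le\Lambda^2$. Shannon entropy on $\ZZ^k$ is
continuous under convergence in law with bounded second moments. This proves
\eqref{eq:lattice}.

\textbf{Step 3. Refining the lattice.}
Let $\mu_i$ be compactly supported measures on $\R^k$ with finite entropy.
Let $z$ have the law of a barycenter, and couple it optimally with points
$z_i$ of law $\mu_i$. Apply \eqref{eq:lattice} to
$\xi=\lfloor z/\varepsilon\rfloor$ and $\xi_i=\lfloor z_i/\varepsilon\rfloor$.
Let $\nu_\varepsilon$ be the law of $\varepsilon(\xi'+U)$, where $U$ is
uniform on $[0,1)^k$ and independent of $\xi'$. Jensen's inequality on each
cube gives $-k\log\varepsilon-\Sh(\xi_i)\le\Ent_{\cL^k}(\mu_i)$. Consequently
\begin{gather*}
 \Ent_{\cL^k}(\nu_\varepsilon)=-k\log\varepsilon-\Sh(\xi')
 \le\sum_i\lambda_i\Ent_{\cL^k}(\mu_i)+\delta,\\
 \Bigl(\sum_i\lambda_iW_2^2(\nu_\varepsilon,\mu_i)\Bigr)^{1/2}
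 \le\sqrt{\Var}+3\varepsilon r_0 .
\end{gather*}
On $\R^k$, the entropy is narrowly lower semicontinuous on sets with bounded
second moments. A narrow limit of $\nu_\varepsilon$ as
$\varepsilon\downarrow0$ is therefore a barycenter with the required entropy
bound. General marginals are limits, in $W_2$ and in entropy, of their
normalized restrictions to balls. One more narrow limit completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Theorem~\ref{thm:enb} is part~(i). Since $N_x$ occurs on $X$ for $\mm$-a.e.\
$x$, Proposition~\ref{prop:cotangent} gives part~(ii).

For part~(iii), we use \cite[Theorem~2(iii)]{HL} for normed spaces. It implies
that if $(\R^2,N^*,\cL^2)$ satisfies $\BCD_\delta(0,\infty)$, then
\[
 N(p+q)^2+N(p-q)^2\le(1+8\sqrt\delta)\bigl(2N(p)^2+2N(q)^2\bigr).
\]
A degenerate seminorm on $\R^2$ is the modulus of a linear form, so it
satisfies this inequality as well. Apply (ii) to $\ff=(f,g)$, where $f,g$ are
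Lipschitz with bounded support, and integrate. We obtain
\[
 \Ch(f+g)+\Ch(f-g)\le(1+8\sqrt\delta)\bigl(2\Ch(f)+2\Ch(g)\bigr).
\]
Each Sobolev function is an $L^2$-limit of such functions with converging
energies \cite{AGSCalc,GP}, and $\Ch$ is lower semicontinuous. Hence the
inequality holds on $W^{1,2}$. Applying it to the pair $f+g,f-g$ gives the
reverse inequality with the factor $(1+8\sqrt\delta)^{-1}\ge1-8\sqrt\delta$.
\end{proof}

\section{Finsler models and optimal errors}\label{sec:finsler}

\subsection{The exact error of a Minkowski space}

We use potentials with zero sum, as in \cite{AC,HLnorm}, but localize them
around prescribed displacement vectors.

\begin{proposition}\label{prop:minkowski}
Let $F$ be as in Theorem~\ref{thm:finsler}\textup{(i)}. If $(\R^n,F,\cL^n)$
satisfies $\BCD_\delta(0,\infty)$, then $\delta\ge c_F(F)$.
\end{proposition}

\begin{proof}
Write $L=F^2/2$. Fix nonzero vectors $v_i$ and weights $\lambda_i$. Put
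$g_i=g_{v_i}$ and $G=\sum_i\lambda_ig_i$. Since $g_{-v}=g_v$, we may replace
each $v_i$ by the pair $\pm v_i$ with half the weight. We can thus assume
$\sum_i\lambda_i\D L(v_i)=0$. Near the origin, define
\[
 \varphi_i(z)=\D L(v_i)\cdot z+\tfrac12(g_i-G)z\cdot z,\qquad
 T_i(z)=z-(\D L)^{-1}(\D\varphi_i(z)).
\]
Then $\sum_i\lambda_i\varphi_i=0$, $T_i(0)=-v_i$, and $\D T_i(0)=g_i^{-1}G$.

The function $y\mapsto L(y-T_i(z))-\varphi_i(y)$ has a critical point at
$y=z$. Its Hessian is close to $G>0$ when $y$ and $z$ lie in a small
Euclidean ball $B$ about the origin. Hence it is minimized over $B$ at $z$.
Summing over $i$, we find that for $y,z_1,\dots,z_l\in B$,
\begin{equation}\label{eq:calibration}
 \sum_i\lambda_iL(y-T_i(z_i))
 \ge\sum_i\lambda_i\bigl(L(z_i-T_i(z_i))-\varphi_i(z_i)\bigr).
\end{equation}
The left-hand side is strictly convex and coercive in $y$. Its minimizer
depends continuously on the $z_i$, and is $0$ when they all vanish. So for
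$z_i$ in a sufficiently small ball $B_r$, \eqref{eq:calibration} holds for
every $y\in\R^n$.

Let $\nu$ be uniform on $B_r$, and put $\mu_i=(T_i)_\#\nu$. Given a competitor
$\eta$, glue optimal couplings from $\eta$ to the $\mu_i$ and integrate
\eqref{eq:calibration}. This yields
\[
 \sum_i\lambda_i\cC(\eta,\mu_i)\ge\sum_i\lambda_i\int L(z-T_i(z))\d\nu(z)
 \ge\sum_i\lambda_i\cC(\nu,\mu_i).
\]
Thus $\nu$ is a barycenter. By (H2) and the change of variables formula,
\[
 \delta\ge\Ent(\nu)-\sum_i\lambda_i\Ent(\mu_i)
 =\sum_i\lambda_i\int\log\det\D T_i\d\nu .
\]
As $r\downarrow0$, the right-hand side tends to
$\log\det G-\sum_i\lambda_i\log\det g_i$.
\end{proof}

\subsection{Closed Finsler manifolds}

Let $(M,F,\mm)$ be as in Theorem~\ref{thm:finsler}(ii), with $\dim M=n$. Fix
finitely many relatively compact convex charts that cover $M$. By homogeneity,
$F^2/2$ and $(F^*)^2/2$ are locally $C^{1,1}$ on $TM$ and $T^*M$. This has two
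standard consequences; compare \cite{Ohta}.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item In the charts, $\D^2c(\cdot,y)\le A\,\mathrm{Id}$ in the sense of
semiconcavity, with $A$ independent of $y$. To see this, perturb the initial
part of a minimizing geodesic.
\item If $c(\cdot,y)$ has differential $p$ at $x$, then $y=\Theta(x,p)$, the
base point of the time-one Hamiltonian flow from $(x,-p)$. The map $\Theta$ is
Lipschitz on bounded subsets of $T^*M$.
\end{enumerate}
The next proof is a rough form of the Jacobian method of \cite{KP}. It is
also close to Cabr\'e's contact set estimate \cite{Cabre}.

\begin{proposition}\label{prop:closed}
The space $(M,F,\mm)$ satisfies $\BCD_\delta(0,\infty)$ for some finite
$\delta$.
\end{proposition}

\begin{proof}
Let $\mu_i=\rho_i\mm$ have finite entropy. A barycenter $\nu$ exists by
compactness. Take potentials as in \eqref{eq:dual} with $w_i=\lambda_i$; their
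construction does not use BCD. They have Lipschitz constants at most
$\operatorname{diam}M$, and they are $A$-semiconcave by (a). The function
$\sum_i\lambda_i\varphi_i$ is nonnegative and vanishes on $S=\supp\nu$.

At a point of $S$, each $\varphi_i$ is therefore touched from above and from
below by paraboloids with Hessians bounded by $A/\lambda_i$. Thus $\varphi_i$
is differentiable at the points of $S$, and $\D\varphi_i$ is locally
Lipschitz on $S$. By \eqref{eq:contact}, (a), and (b), the optimal coupling
from $\nu$ to $\mu_i$ is induced by the Lipschitz map
$T_i(x)=\Theta(x,\D\varphi_i(x))$ on $S$. Lipschitz maps preserve null sets
and $\mu_i\ll\mm$, so $\nu=\rho\mm$ for some density $\rho$.

At a.e.\ point of $S$, the Alexandrov Hessians $B_i$ of the $\varphi_i$
exist and are the approximate differentials of the $\D\varphi_i$
\cite[Theorem~14.25]{Villani}. They satisfy $B_i\le A\,\mathrm{Id}$ and
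$\sum_i\lambda_iB_i\ge0$. For the operator norm we have
$|B_i|\le A+\tr(A\,\mathrm{Id}-B_i)$, and hence
$\sum_i\lambda_i|B_i|\le(n+1)A$.

By (b), the Jacobian $J_i$ of $T_i$ relative to $\mm$ is at most
$A'(1+|B_i|)^n$, where $A'$ depends only on $(M,F,\mm)$ and the charts. For a
Borel set $P\subset S$, the area formula gives
\[
 \nu(P)\le\mu_i(T_i(P))\le\int_P(\rho_i\circ T_i)J_i\d\mm .
\]
So $\rho\le(\rho_i\circ T_i)J_i$ holds $\nu$-a.e. Take logarithms, average
over $i$, and integrate. Concavity of the logarithm gives
\[
 \Ent(\nu)\le\sum_i\lambda_i\Ent(\mu_i)+\log A'+n\log\bigl(1+(n+1)A\bigr).
\]
The error does not depend on the marginals, their number, or their weights.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finsler}]
By \cite[Theorem~3]{HL}, the Minkowski space satisfies
$\BCD_{c_F(F)}(0,\infty)$. Proposition~\ref{prop:minkowski} excludes every
smaller error, which proves (i). Proposition~\ref{prop:closed} proves (ii).
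\end{proof}

\end{document}
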